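# Gaussian analytic functions with determinantal zeros: a new family and a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu proved that the Peres–Virág series is essentially the only centered, nondegenerate Gaussian analytic function whose zeros are determinantal with a Hermitian kernel. We remove all three hypotheses. A new family appears: the power series with i.i.d. complex Gaussian coefficients of *any* mean has determinantal zeros, and so does its matrix version. Up to multipliers and changes of variable, this family and the processes with at most one point are the only scalar examples. The proof uses only the first three correlation functions on one open set, and assumes nothing about the kernel. We also classify determinants of $n\times n$ matrices of i.i.d. centered Gaussian analytic functions, for every $n$. This gives a converse to Krishnapur's theorems.

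## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain and $d\mu=\pi^{-1}dx\,dy$. Let $G$ be a centered Gaussian analytic function (GAF) on $\Omega$. Its values are jointly circular complex Gaussian, with covariance $K(z,w)=\mathbb E\,G(z)\overline{G(w)}\not\equiv0$. We also consider $F=m+G$, where $m$ is a deterministic holomorphic function. The points where $K(z,z)=0$ form a discrete set on which nothing is random, and we remove them from all zero sets.

Let $\rho_k$ denote the $k$-point intensity of a point process relative to $\mu$. We call the process **determinantal** if all $\rho_k$ exist and, for some function $\mathcal K:\Omega^2\to\mathbb C$,

$$\rho_k(z_1,\dots,z_k)=\det[\mathcal K(z_i,z_j)]_{i,j\le k}\quad\text{almost everywhere}.\tag{1}$$

No symmetry, boundedness or regularity of $\mathcal K$ is required. We also use a much weaker condition:

**(D3)** On some nonempty open subset of $\Omega$, (1) holds for $k=1,2,3$ and some $\mathcal K$.

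### Known results

Let $\xi_j$ be independent standard complex Gaussians, and let $G_j$ be independent $n\times n$ matrices of such variables.

* Peres and Virág [PV] proved that the zeros of $\sum_{j\ge0}\xi_ju^j$ in the unit disk are determinantal, with the Bergman kernel.
* Krishnapur [K] proved that the zeros of $\det\sum_jG_ju^j$ are determinantal. He proved the same for $\det(G_0+zG_1)$, the *spherical ensemble*, with kernel
$$\frac{n(1+z\bar w)^{n-1}}{[(1+|z|^2)(1+|w|^2)]^{(n+1)/2}}.\tag{2}$$
He raised the question of whether other matrix-valued functions have determinantal singular sets.
* Abreu [A] proved what is, to our knowledge, the best converse so far. Suppose that $m=0$ and that $\operatorname{Cov}(G,G',G'')$ is positive definite everywhere. Then the zeros are determinantal with the kernel of a locally trace class Hermitian positive contraction if and only if $K(z,w)=h(z)\overline{h(w)}/(1-\phi(z)\overline{\phi(w)})$. Here $h$ is holomorphic and zero-free, and $\phi$ is a holomorphic injection into the disk.

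### New results

Let $\mathbb H=\{\operatorname{Re}z>0\}$. The substitution

$$h(u)=\frac1{1-u},\qquad\varphi(u)=\frac{1+u}{2(1-u)}\qquad\text{gives}\qquad\frac1{1-u\bar v}=\frac{h(u)\overline{h(v)}}{\varphi(u)+\overline{\varphi(v)}}.\tag{3}$$

It turns the Peres–Virág series into the GAF on $\mathbb H$ with covariance $1/(z+\bar w)$.

**Theorem 1.** *Let $S$ be an $n\times n$ matrix of independent centered GAFs on $\mathbb H$ with covariance $1/(z+\bar w)$. For every constant matrix $C$, the zeros of $\det(C+S(z))$ are determinantal with kernel*

$$\mathcal K_C(z,w)=\sqrt{\omega(z+\bar z)\,\omega(w+\bar w)}\int_0^\infty\det(sI+C^*C)\,e^{-s(z+\bar w)}\,ds,$$

*where*

$$\omega(X)=\frac{X^{n-1}}{(n-1)!}\int e^{-X|Cv|^2}dv$$

*and $dv$ is the uniform probability measure on the unit sphere of $\mathbb C^n$.*

By (3), this says that $\det\sum_j(G_j+C)u^j$ has determinantal zeros for every $C$. The case $C=0$ is due to Peres–Virág and Krishnapur. For $n=1$, the zeros of $\sum_j(\xi_j+c)u^j$ have the kernel

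$$\exp\Big(-\frac{|c|^2}2\Big[\frac{1-|u|^2}{|1-u|^2}+\frac{1-|v|^2}{|1-v|^2}\Big]\Big)\left(\frac1{(1-u\bar v)^2}+\frac{|c|^2}{(1-u)(1-\bar v)(1-u\bar v)}\right).$$

Kernels of the same shape as $\mathcal K_C$, with the integral over a bounded interval, were found by Fyodorov and Khoruzhenko [FK] for non-Hermitian deformations of the GUE.

**Theorem 2.** *Let $F=m+G$, and let $V$ be the linear span of $m$ and the functions $K(\cdot,w)$, $w\in\Omega$. The zeros of $F$ satisfy* (D3) *if and only if one of the following holds.*

* **(a)** $\dim V=1$.
* **(b)** $\dim V=2$. *In this case put $\varphi=f_1/f_0:\Omega\to\mathbb C\cup\{\infty\}$ for a basis $f_0,f_1$ of $V$.*
* **(c)** *There are $c\in\mathbb C$, a holomorphic $h\not\equiv0$ and a nonconstant holomorphic $\varphi:\Omega\to\mathbb H$ such that*
$$K(z,w)=\frac{h(z)\overline{h(w)}}{\varphi(z)+\overline{\varphi(w)}},\qquad m=ch.$$

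*The zeros are determinantal if and only if* (a) *holds, or* (b) *or* (c) *holds with $\varphi$ injective.*

**Theorem 3.** *Let $n\ge1$, and let $M$ be an $n\times n$ matrix of independent copies of $G$. Both conclusions of Theorem 2, with $m=0$, hold for the zeros of $\det M$. Thus, up to multipliers, restriction and changes of variable, Krishnapur's two ensembles are the only nonempty determinantal examples.*

**Remarks.**

1. Theorem 2 contains the theorem of [A].
2. The number three in (D3) is optimal. To obtain (1) for $k\le2$ for any process with intensities, put $\mathcal K(z,z)=\rho_1(z)$. Off the diagonal, let $\mathcal K$ be a symmetric square root of $\rho_1(z)\rho_1(w)-\rho_2(z,w)$.
3. For $n=1$ and $c\ne0$, the process of Theorem 1 is not the zero set of a centered GAF, even locally. Indeed, the nonempty centered examples satisfy $\partial\bar\partial\log\rho_1=\pm2\rho_1$. Here $\rho_1=e^{-|c|^2X}(1+|c|^2X)/X^2$ with $X=z+\bar z$, which satisfies neither equation on any open set.
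4. We do not classify non-circular Gaussian functions, or matrix functions with nonzero mean.

## 2. A Kac–Rice formula for determinants

We count zeros together with kernel vectors, as in [F], and divide the zeros out one at a time. We use either $b_w(z)=z-w$ or, on $\mathbb H$, $b_w(z)=(z-w)/(z+\bar w)$.

For a holomorphic $n\times n$ matrix function $N$, a point $w$ and a unit vector $v$, put $P=vv^*$ and

$$T_{w,v}N=N(I-P)+\frac{N-(1-b_w)N(w)}{b_w}\,P .$$

This function is holomorphic, and

$$N=(T_{w,v}N)(I-P+b_wP)+(1-b_w)N(w)P.\tag{4}$$

The map $N\mapsto(N(w)v,\,T_{w,v}N)$ is a linear bijection onto the space of pairs (vector, holomorphic matrix function), with inverse given by (4). If $N(w)v=0$, then $\det N=b_w\det T_{w,v}N$.

Given points $z_1,\dots,z_k$ and unit vectors $v_1,\dots,v_k$, define

$$M_0=M,\qquad M_j=T_{z_j,v_j}M_{j-1},\qquad s_j=M_{j-1}(z_j)v_j .$$

**Lemma 4.** *Let $M$ be a Gaussian holomorphic matrix function, not necessarily centered. Suppose that $s=(s_1,\dots,s_k)$ is nondegenerate for all $z_j$ in an open set $U$ and all $v_j$. Let $p_{z,v}$ be its density at $0$ relative to $\mu^{\otimes nk}$. Then the zeros of $\det M$ in $U$ are almost surely simple, and*

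$$\rho_k=\frac{\prod_j|b_{z_j}'(z_j)|^2\prod_{j<l}|b_{z_l}(z_j)|^2}{((n-1)!)^k}\int p_{z,v}\,\mathbb E\Big[\prod_j|\det M_k(z_j)|^2\,\Big|\,s=0\Big]dv_1\cdots dv_k.\tag{5}$$

*Proof.* We use the Kac–Rice theorem [AW, Theorem 6.2 and Proposition 6.5]. It concerns a smooth Gaussian field from an open subset of $\mathbb R^d$ to $\mathbb R^d$ with nondegenerate one-point laws. Almost surely all its zeros are nondegenerate. Their intensity is the density of the field at $0$ times the conditional mean of the absolute Jacobian.

We apply this to $s$ on $(U\times\mathbb{CP}^{n-1})^k$, using local smooth choices of unit representatives $v_j$.

Suppose $N(w)v=0$, and complete $v$ to an orthonormal basis $v,e_2,\dots,e_n$. With the Fubini–Study metric, the real Jacobian of $(w,[v])\mapsto N(w)v$ at this zero is

$$|\det[N'(w)v,N(w)e_2,\dots,N(w)e_n]|^2=|(\det N)'(w)|^2 .$$

The case $k=1$ therefore shows that the zeros of $\det M$ are simple.

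At a simple zero the kernel is a line, and $T$ removes exactly that zero from the determinant. Hence the zeros of $s$ correspond bijectively to ordered $k$-tuples of distinct zeros of $\det M$.

The vector $s_j$ depends only on the pairs $(z_i,v_i)$ with $i\le j$. So the differential of $s$ is block triangular, and its Jacobian at a zero is $\prod_j|(\det M_{j-1})'(z_j)|^2$. At such a zero,

$$\det M_{j-1}=\det M_k\prod_{l\ge j}b_{z_l}.$$

Since $\mathbb{CP}^{n-1}$ has volume $\pi^{n-1}/(n-1)!$, formula (5) follows. ∎

**Lemma 5.** *Let the entries of $M$ be independent copies of $m+G$. Suppose that $(G,G',\dots,G^{(k-1)})(0)$ is nondegenerate. Then, near the origin,*

$$\rho_k=\prod_{i<j}|z_i-z_j|^2\,R_k$$

*with $R_k$ real analytic. If $n=1$ and $k=2$, then $R_2(0)$ is a positive multiple of $\mathbb E[|F''(0)|^4\mid F(0)=F'(0)=0]$.*

*Proof.* Take $b_w=z-w$. When all $z_j=0$, the linear map $M\mapsto s$ depends only on the $(k-1)$-jet of $M$ at $0$. It is onto, by the bijectivity noted above. So $s$ is nondegenerate for every $v$. By compactness of the spheres, this persists for all $z_j$ near $0$.

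The means and covariances of $s$ and of the $M_k(z_j)$ are polynomials in $v,\bar v$. Their coefficients are linear combinations of divided differences of $m$, $\bar m$ and $K$. Hence the integrand in (5), as a function of $(z,\bar z)$, extends holomorphically to a polydisk independent of $v$, continuously in $v$. Its integral is therefore analytic.

For $n=1$, on the event $s=0$ we have $M_2(z)=F(z)/((z-z_1)(z-z_2))$. This gives the last claim. ∎

## 3. Proof of Theorem 1

Put $M=C+S$ and $A_{ij}=1/(z_i+\bar z_j)$.

**Lemma 6.** *For distinct $z_1,\dots,z_k\in\mathbb H$,*

$$\det A\cdot\mathbb E\prod_j|\det M(z_j)|^2=\det\Big[\int_0^\infty\det(sI+C^*C)\,e^{-s(z_i+\bar z_j)}ds\Big]_{i,j\le k}.$$

*Proof.* By unitary invariance we may take $C=\operatorname{diag}(c_1,\dots,c_n)$ with $c_a\ge0$.

We begin with the standard Grassmann duality argument of random matrix theory; compare [NK]. The product $\prod_j|\det M(z_j)|^2$ is the Berezin integral of

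$$\exp\sum_{j,a,b}\Big(M_{ab}(z_j)\bar\psi_{ja}\psi_{jb}+\overline{M_{ab}(z_j)}\,\bar\chi_{jb}\chi_{ja}\Big).$$

Averaging over $S$ replaces the random factor by

$$\exp\Big(-\sum_{i,j}A_{ij}\alpha_{ij}\beta_{ij}\Big),\qquad\alpha_{ij}=\sum_a\bar\psi_{ia}\chi_{ja},\quad\beta_{ij}=\sum_a\bar\chi_{ja}\psi_{ia}.$$

Thus the expectation equals $\mathcal P(A)$, where this integral defines a polynomial $\mathcal P$ in $k^2$ variables.

We evaluate $\mathcal P$ at $\tilde A_{ij}=1/(x_i+y_j)$, where the $x_i$ are distinct positive numbers and so are the $y_j$. Let $Q$ be a $k\times k$ matrix of independent centered complex Gaussians with $\mathbb E|Q_{ij}|^2=\tilde A_{ij}$. Then

$$\exp\Big(-\sum\tilde A_{ij}\alpha_{ij}\beta_{ij}\Big)=\mathbb E\exp\sum\big(Q_{ij}\alpha_{ij}-\overline{Q_{ij}}\beta_{ij}\big).$$

For fixed $Q$ the Berezin integral factors over $a$. Therefore

$$\mathcal P(\tilde A)=\mathbb E\prod_a\det\begin{pmatrix}c_aI&Q\\-Q^*&c_aI\end{pmatrix}=\mathbb E\prod_a\det(c_a^2I+QQ^*)=\mathbb E\prod_{l=1}^k\det(\sigma_lI+C^*C),$$

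where the $\sigma_l$ are the eigenvalues of $QQ^*$.

The matrix $QQ^*$ is the generalized Wishart matrix of Borodin and Péché. Its eigenvalues have density on $(0,\infty)^k$ proportional to $\det[e^{-x_i\sigma_l}]\det[e^{-y_j\sigma_l}]$; see [BP], or [ACLS, Proposition 2.1]. Apply Andréief's identity both to the last expectation and to the normalizing constant. This gives

$$\det\tilde A\cdot\mathcal P(\tilde A)=\det\Big[\int_0^\infty\det(sI+C^*C)\,e^{-s(x_i+y_j)}ds\Big].$$

Both sides are rational in $(x,y)$. So the identity also holds at $x_i=z_i$, $y_j=\bar z_j$. ∎

*Proof of Theorem 1.* Take $b_w(z)=(z-w)/(z+\bar w)$. As in [PV], conditioning on a zero produces a Blaschke factor. The new point is that a constant mean is preserved as well.

For an entry $S_{ab}$, the regression coefficient of $S_{ab}(z)$ on $S_{ab}(w)$ is $(w+\bar w)/(z+\bar w)=1-b_w(z)$. The residual has covariance

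$$\frac1{z+\bar u}-\frac{w+\bar w}{(z+\bar w)(w+\bar u)}=\frac{b_w(z)\overline{b_w(u)}}{z+\bar u}.$$

Hence $(S-(1-b_w)S(w))/b_w$ is a copy of $S$ that is independent of $S(w)$. Moreover, $SP$ and $S(I-P)$ are independent, and $T_{w,v}C=C$. It follows that $T_{w,v}M$ has the law of $M$ and is independent of $M(w)v$.

By induction, $s_1,\dots,s_k,M_k$ are independent, and $M_k$ has the law of $M$. Put $X_j=z_j+\bar z_j$. Then

$$p_{z,v}=\prod_jX_j^ne^{-X_j|Cv_j|^2},\qquad|b'_{z_j}(z_j)|=X_j^{-1},\qquad\prod_{j<l}|b_{z_l}(z_j)|^2=\det A\prod_jX_j .$$

The last identity is Cauchy's determinant formula. Now (5) reads

$$\rho_k=\prod_j\omega(X_j)\cdot\det A\cdot\mathbb E\prod_j|\det M(z_j)|^2,$$

and Lemma 6 completes the proof. ∎

## 4. Removing all hypotheses on the kernel

We *polarize* real-analytic germs: we replace each $\bar z_i$ by an independent variable $\zeta_i$. Write $x_i=(z_i,\zeta_i)$. Let $\mathcal O_k$ be the ring of convergent power series in $x_1,\dots,x_k$. It is a unique factorization domain.

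For Hermitian kernels, the next factorization is obtained in [A] by Hilbert space methods. We use products of kernel entries around triangles instead, a device familiar from the study of principal minors [L].

**Proposition 7.** *Let $\rho_1,\rho_2,\rho_3$ be symmetric and real analytic near the origin, with $\rho_1(0)>0$. Suppose that $\rho_2$ and $\rho_3$ are divisible by $|z_1-z_2|^2$ as analytic germs, and that (1) holds near the origin for $k\le3$. Put*

$$g(x_1,x_2)=1-\frac{\rho_2(x_1,x_2)}{\rho_1(x_1)\rho_1(x_2)},\qquad H(z,\zeta)=\frac1{g((z,\zeta),0)}.$$

*Then*

$$g(x_1,x_2)=\frac{H(z_1,\zeta_2)H(z_2,\zeta_1)}{H(z_1,\zeta_1)H(z_2,\zeta_2)}.\tag{6}$$

*Proof.* Write $g_{ij}=g(x_i,x_j)=e^{2\ell_{ij}}$, where $\ell_{ij}$ vanishes at the origin. By divisibility, $\ell_{12}$ vanishes on each of the hyperplanes $z_1=z_2$ and $\zeta_1=\zeta_2$. If $\ell\equiv0$, then (6) is clear. So assume $\ell\not\equiv0$.

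Define

$$\tau=\tfrac12e^{-\ell_{12}-\ell_{13}-\ell_{23}}\Big(\frac{\rho_3}{\rho_1(x_1)\rho_1(x_2)\rho_1(x_3)}-1+g_{12}+g_{13}+g_{23}\Big).$$

Then $\tau(0)=1$. The series $\cosh\sqrt\sigma=1+\sigma/2+\cdots$ is locally invertible. So there is a unique $\sigma\in\mathcal O_3$ with $\sigma(0)=0$ and $\cosh\sqrt\sigma=\tau$, and it is symmetric.

On either hyperplane we have $\rho_3=0$ and $g_{12}=1$, so $\tau=\cosh(\ell_{13}-\ell_{23})$. Hence

$$\sigma=(\ell_{13}-\ell_{23})^2\quad\text{on }\{z_1=z_2\}\text{ and on }\{\zeta_1=\zeta_2\}.\tag{7}$$

The restriction to $z_1=z_2$ is nonzero, because setting also $\zeta_2=\zeta_3$ leaves $\ell_{13}^2$.

*Step 1: a relation among four points.* For almost every quadruple of points near $0$, (1) holds for all subtuples of length at most three. For such a quadruple and $i\ne j$, put

$$k_{ij}=\frac{e^{-\ell_{ij}}\,\mathcal K(z_i,z_j)}{\sqrt{\rho_1(z_i)\rho_1(z_j)}},\qquad c_{ijl}=k_{ij}k_{jl}k_{li}.$$

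The $2\times2$ determinants give $k_{ij}k_{ji}=1$. Consequently $c_{123}c_{134}=c_{124}c_{234}$.

The $3\times3$ determinants give $c_{ijl}+c_{ijl}^{-1}=2\tau_{ijl}$. So $c_{ijl}$ is close to $1$, and its principal logarithm is a square root of $\sigma_{ijl}$. Therefore

$$\prod_{\pm,\pm,\pm}\big(\sqrt{\sigma_{123}}\pm\sqrt{\sigma_{124}}\pm\sqrt{\sigma_{134}}\pm\sqrt{\sigma_{234}}\big)=0.\tag{8}$$

The left side is a polynomial in the four $\sigma$'s. It vanishes almost everywhere, so it vanishes in $\mathcal O_4$.

*Step 2: $\sigma$ is a square.* One factor of (8) vanishes in the algebraic closure of the fraction field of $\mathcal O_4$. Over a field of characteristic zero, square roots of nonzero elements in distinct square classes are linearly independent. So $\sigma_{123}$ lies in the same square class as one of the other three. By symmetry, $\sigma_{123}\sigma_{124}$ is a square.

Let $P\in\mathcal O_3$ be the squarefree part of $\sigma$. It is symmetric up to units. It remains squarefree in $\mathcal O_4$, as one sees by setting $x_4=0$ in a supposed square factor. Thus $P(x_1,x_2,x_3)$ and $P(x_1,x_2,x_4)$ agree up to a unit.

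Set $x_4=0$, and then repeat the argument in the other variables. We find that $P$ agrees, up to units, with $P(x_1,x_2,0)$, with $P(x_1,0,0)$, and with $P(0,0,0)$. Since $P\neq0$, it is a unit. Units have square roots, so $\sigma=\theta^2$ for some $\theta\in\mathcal O_3$.

*Step 3: the signs.* Permutations of the three points multiply $\theta$ by a character of the symmetric group. By (7),

$$\theta=\varepsilon(\ell_{13}-\ell_{23})\not\equiv0\quad\text{on }\{z_1=z_2\},$$

with a fixed sign $\varepsilon$. So $\theta$ is alternating.

Since $\mathcal O_4$ is a domain, (8) gives

$$\theta_{234}\pm\theta_{134}\pm\theta_{124}\pm\theta_{123}=0$$

with fixed signs. Setting in turn $x_1=x_2$, $x_2=x_3$ and $x_3=x_4$ determines them:

$$\theta_{234}-\theta_{134}+\theta_{124}-\theta_{123}=0 .$$

Now restrict to $z_1=z_2$ and $z_3=z_4$. All four terms are known there, and the identity becomes

$$-2\varepsilon(\ell_{13}-\ell_{14}-\ell_{23}+\ell_{24})=0 .$$

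Differentiating in $\zeta_1$ and $\zeta_3$, and relabeling, gives $\partial_{\zeta_1}\partial_{\zeta_2}\ell_{12}=0$. The same argument with the other hyperplane gives $\partial_{z_1}\partial_{z_2}\ell_{12}=0$.

A germ $f(a,b)$ with $f_{ab}=0$ and $f(a,a)=0$ equals $f(a,0)-f(b,0)$. Apply this to $2\ell_{12}$, first in $(z_1,z_2)$ and then in $(\zeta_1,\zeta_2)$. The result is the logarithm of (6). ∎

## 5. Reduction of Theorems 2 and 3 to a local statement

**Proposition 8.** *In the setting of either theorem, suppose that* (D3) *holds and $\dim V\ge3$. Then* (c) *holds on some disk in $\Omega$, with $h$ zero-free.*

We prove this in Sections 6 and 7. We first deduce the two theorems from it.

*Continuation.* On the disk, choose $w_1,w_2$ with $\varphi(w_1)\ne\varphi(w_2)$. Then $1/h$ and $\varphi/h$ are linear combinations of $1/K(\cdot,w_1)$ and $1/K(\cdot,w_2)$. So $h$ and $\varphi$ extend meromorphically to $\Omega$, and the identities

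$$K(z,w)\big(\varphi(z)+\overline{\varphi(w)}\big)=h(z)\overline{h(w)},\qquad m=ch$$

persist. On the diagonal, the first one gives $\operatorname{Re}\varphi>0$ off a discrete set. By the open mapping theorem, $\varphi$ has no poles and maps $\Omega$ into $\mathbb H$. Then $h$ is locally bounded, hence holomorphic. Thus (D3) implies (a), (b) or (c).

*Sufficiency.* In case (a) there are no zeros, and we take $\mathcal K=0$. In the other cases the zero set is almost surely $\varphi^{-1}(Z_0)$, where $Z_0$ is a determinantal process whose first intensity is positive almost everywhere:

* In case (c), $Z_0$ is the process of Theorem 1.
* In case (b) of Theorem 3, $Z_0$ is the spherical ensemble, for a suitable basis of $V$.
* In case (b) of Theorem 2, write $F=\eta_0f_0+\eta_1f_1$. Then $Z_0$ is the single point $-\eta_0/\eta_1$, and a kernel is $\sqrt{\rho_1(z)\rho_1(w)}$.

If $\mathcal K_0$ is a kernel for $Z_0$, then $|\varphi'(z)\varphi'(w)|\,\mathcal K_0(\varphi(z),\varphi(w))$ is a kernel for the zeros on any open set where $\varphi$ is injective. This gives (D3). It also gives the determinantal property when $\varphi$ is injective.

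*Injectivity.* If $\varphi$ is not injective, it maps two disjoint open sets conformally onto one disk. The second factorial moment measure then gives positive mass to the null set $\{\varphi(z)=\varphi(w)\}$. So $\rho_2$ does not exist, and the zeros are not determinantal. ∎

In the proof of Proposition 8 we use the following fact. If the functions $K(\cdot,w)$ span a space of dimension at least $k$, then $(G,\dots,G^{(k-1)})(z)$ is nondegenerate off a discrete set. Indeed, a linear relation at $z$ forces the Wronskian of any $k$ of these functions to vanish at $z$.

## 6. Proof of Proposition 8 when $m=0$, for every $n$

Shrink the open set in (D3) so that $(G,G',G'')$ is nondegenerate throughout it. Lemma 5 and Proposition 7 then apply at each of its points, in any local coordinate. As in [A], we compare Taylor coefficients in a normal form.

### Step 1: the two-point function

Let $Y,Y'$ be standard complex Gaussian $n\times n$ matrices such that the pairs $(Y_{ab},Y'_{ab})$ are independent and jointly circular Gaussian, with correlation $\sqrt y$. Put

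$$\Phi(y)=\operatorname{Cov}(\log|\det Y|^2,\log|\det Y'|^2).$$

The function $\log|\det Y|^2$ is even and square integrable. By its Hermite expansion, $\Phi$ is a power series in $y$ with summable nonnegative coefficients.

The counting measure of the zeros is $\partial\bar\partial\log|\det M|^2\,d\mu$, in the sense of distributions. Taking means and covariances gives $\rho_1=nr$, where $r=\partial\bar\partial\log K(z,z)$. For nearby $z\neq w$ it also gives

$$\rho_2(z,w)-\rho_1(z)\rho_1(w)=\partial_z\bar\partial_z\partial_w\bar\partial_w\,\Phi(e^{-D}),\qquad D=\log\frac{K(z,z)K(w,w)}{|K(z,w)|^2}.$$

Move any chosen base point to $0$. Multiply $G$ by $\sqrt{K(0,0)}/K(z,0)$. Then take a suitable multiple of $\partial_{\bar w}K(z,w)|_{w=0}$ as the coordinate. In polarized notation, with $t=z\zeta$, we obtain

$$L:=\log K=t+O(t^2).$$

Here and below, $O(t^j)$ means divisible by $t^j$.

At $w=0$ we have $D=L$, $D_w=-\zeta$, $D_{\bar w}=-z$ and $D_{w\bar w}=1$. Put $\Psi(D)=\frac d{dD}\Phi(e^{-D})$ and $g_0(z,\zeta)=g((z,\zeta),0)$. Then

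$$-n^2r\,g_0=\partial_z\partial_\zeta\big[\Psi(L)+t\Psi'(L)\big].\tag{9}$$

The function $\Psi$ depends only on $n$, so we can find its form from the spherical ensemble. There $L=\log(1+t)$, and by (2) the left side of (9) is $-n^2(1+t)^{-n-1}$.

In the variable $y=e^{-L}=1/(1+t)$ we have $\Psi=-y\Phi'(y)$. The bracket in (9) is $B=-\frac d{dy}[(1-y)\Psi]$, which is analytic at $y=0$. Since $\partial_z\partial_\zeta B=(tB_t)_t$ and $tB_t=-y(1-y)B_y$ vanishes at $y=0$, we get $tB_t=ny^n$. That is,

$$\frac{d^2}{dy^2}\big[(1-y)\Psi\big]=\frac{ny^{n-1}}{1-y}.$$

So $(1-y)\Psi-n(1-y)\log(1-y)$ is a polynomial in $y$. It vanishes at $y=1$, because $\Phi$ is bounded. Hence $\Psi-n\log(1-y)$ is a polynomial in $y$. It follows that there is a convergent expansion

$$\Psi(D)=n\big(\log D+\text{const}+c_0D+\tfrac12c_1D^2+\tfrac13c_2D^3+\cdots\big),$$

where the $c_j$ depend only on $n$.

Return to a general $K$, and write $L=t(1+W)$ with $W=O(t)$. The term $\log t$ is annihilated by $\partial_z\partial_\zeta$. Also $\log(1+W)+(1+W)^{-1}=1+\frac12W^2-\frac23W^3+\cdots$. So (9) becomes

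$$-n\,r\,g_0=\partial_z\partial_\zeta\Big[\tfrac12W^2-\tfrac23W^3+c_0(L+t)+c_1\big(\tfrac12L^2+tL\big)+c_2\big(\tfrac13L^3+tL^2\big)+O(t^4)\Big].\tag{10}$$

The constant term gives $c_0=-n/2$.

### Step 2: the curvature is constant

Define

$$\kappa=\frac{\partial\bar\partial\log r}{4r},\qquad p(z)=\lim_{w\to z}\frac{1-g(z,w)}{|z-w|^2}.$$

The functions $\kappa$ and $p/r$ do not depend on the coordinate. By (6),

$$p=\partial_z\partial_\zeta\log H=-\partial_z\partial_\zeta\log g_0.\tag{11}$$

Write $L=z\zeta+\lambda(z)\zeta^2+O(\zeta^3)$, where $\lambda=bz^2+\eta z^3+\chi z^4+\cdots$. Then

$$r=1+2\lambda'(z)\zeta+O(\zeta^2),\qquad\kappa(z,0)=\tfrac12\lambda''(z).$$

In particular $\kappa(0)=b$ and $\partial\kappa(0)=3\eta$. The coefficient of $\zeta$ in (10) gives

$$g_0=1-\Big(\lambda'+\frac{(\lambda^2/z^2)'+6c_1z}{n}\Big)\zeta+O(\zeta^2).$$

By (11),

$$p(z,0)=\lambda''+\frac{(\lambda^2/z^2)''+6c_1}{n}.\tag{12}$$

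At the origin, (12) says that

$$\frac pr=2\kappa+\frac{2\kappa^2+6c_1}{n}.\tag{13}$$

The base point was arbitrary, so (13) holds on an open set, and we may polarize it. At $\zeta=0$ it gives $p(z,0)=\lambda''+(\frac12(\lambda'')^2+6c_1)/n$. Comparison with (12) yields

$$(\lambda^2/z^2)''=\tfrac12(\lambda'')^2 .$$

The coefficients of $z^2$ on the two sides are $12\eta^2+24b\chi$ and $18\eta^2+24b\chi$. So $\eta=0$. Thus $\partial\kappa=0$ at every base point, and the real function $\kappa$ is locally equal to the constant $b$.

### Step 3: the value of the curvature

The equation $\partial_z\partial_\zeta\log r=4br$, together with $r(z,0)=r(0,\zeta)=1$, determines the Taylor coefficients of $r$ recursively. Its solution is

$$r=(1-2bt)^{-2},\qquad\text{so that}\qquad L=t+bt^2+\tfrac43b^2t^3+\cdots.$$

Put $q=(2b^2+6c_1)/n$. By (13), $p=(2b+q)r$. Both $\log g_0$ and $L$ vanish on $z=0$ and on $\zeta=0$. So (11) gives $g_0=e^{-(2b+q)L}$. The coefficient of $t^2$ in $rg_0$ is therefore

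$$12b^2-5b(2b+q)+\tfrac12(2b+q)^2=4b^2-3bq+\tfrac12q^2 .$$

By (10), the same coefficient equals

$$-\frac9n\Big(\tfrac23b^3-\tfrac23nb^2+2c_1b+\tfrac43c_2\Big)=6b^2-3bq-\frac{12c_2}n .$$

Hence

$$q^2-4b^2=-24c_2/n.\tag{14}$$

The spherical ensemble also satisfies (10) and (11), with $b=-\frac12$ and $p=(n-1)r$. For it, $q=n$. This determines the constants:

$$6c_1=n^2-\tfrac12,\qquad-24c_2/n=n^2-1.$$

In general, then, $q=n+(4b^2-1)/(2n)$, and (14) reduces to

$$\Big(\frac{4b^2-1}{2n}\Big)^2=0 .$$

If $b=-\frac12$, then $K=1+z\zeta$, which contradicts the nondegeneracy of $(G,G',G'')$. So $b=\frac12$ and $K=1/(1-z\zeta)$. Undoing the normalization and using (3), we obtain (c) on a disk, with $c=0$. ∎

## 7. Proof of Proposition 8 when $n=1$ and $m\not\equiv0$

We use the following theorem of Ax [Ax].

> If $y_1,\dots,y_N\in z\mathbb C[[z]]$ are linearly independent over $\mathbb Q$, then $\mathbb C(z,y_1,\dots,y_N,e^{y_1},\dots,e^{y_N})$ has transcendence degree at least $N$ over $\mathbb C(z)$.

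We also use a consequence of it.

**(E)** Let $\alpha_1,\dots,\alpha_d$ be holomorphic germs, algebraic over $\mathbb C(z)$, whose pairwise differences are nonconstant. Then the $e^{\alpha_i}$ are linearly independent over the field of algebraic germs.

To see this, take a $\mathbb Z$-basis $y_1,\dots,y_N$ of the group generated by the $\alpha_i-\alpha_i(0)$. By Ax's theorem the $e^{y_j}$ are algebraically independent over the algebraic germs. The $e^{\alpha_i}$ are constant multiples of distinct Laurent monomials in them.

### Step 1: choice of the base point

Since $\dim V\ge3$, the functions $K(\cdot,w)$ span a space of dimension at least two. We choose a point in the open set of (D3) as follows.

* If this dimension is at least three, choose a point where $(G,G',G'')$ is nondegenerate.
* If it is two, then $\dim V=3$ and $F$ is always a nonzero element of $V$. Choose a point where $(G,G')$ is nondegenerate and the Wronskian of $V$ is nonzero. No nonzero element of $V$ has three zeros near this point, counted with multiplicity. In particular $\rho_3=0$ there.

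In both cases, Lemma 5 shows that Proposition 7 applies and that $R_2(0)>0$.

We may also require $m\neq0$ at the point, and divide $F$ by $m$, so that $m=1$. The function $K(z,z)$ is not locally constant, because $(G,G')$ is nondegenerate. After moving the point slightly, we have $\partial_zK\neq0$ there. We then choose the coordinate so that

$$K(z,0)=K(0,0)+z.$$

From now on $K(z,\zeta)$ denotes the polarized kernel. Write $K_{ij}=K(z_i,\zeta_j)$ and $A=(K_{ij})_{i,j\le2}$.

### Step 2: the kernel is the polarized intensity

Let $\mathbf 1=(1,1)^T$. The ordinary Kac–Rice formula gives

$$\rho_2=e^{-a}\frac{N}{\det A},\qquad a=\mathbf 1^TA^{-1}\mathbf 1=\frac{K_{11}+K_{22}-K_{12}-K_{21}}{K_{11}K_{22}-K_{12}K_{21}}.\tag{15}$$

Here $N$ is the polarization of $\mathbb E[|F'(z_1)F'(z_2)|^2\mid F(z_1)=F(z_2)=0]$. The function $a$ is holomorphic near the origin. Indeed, after we cancel $(z_1-z_2)(\zeta_1-\zeta_2)$, its denominator at the origin is $KK_{z\zeta}-K_zK_\zeta>0$.

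The conditional mean of $F$, its conjugate, and the conditional covariance polarize to

$$1-K(z,\zeta_\bullet)A^{-1}\mathbf 1,\qquad1-\mathbf 1^TA^{-1}K(z_\bullet,\zeta),\qquad K(z,\zeta)-K(z,\zeta_\bullet)A^{-1}K(z_\bullet,\zeta).$$

Here $K(z,\zeta_\bullet)$ is a row vector and $K(z_\bullet,\zeta)$ is a column vector. All three expressions are unchanged when $z_1$ and $z_2$ are exchanged with $\zeta_1,\zeta_2$ fixed. Wick's formula now gives two facts.

* $N$ is unchanged by this exchange, so $\rho_2$ changes sign.
* $N/\det A$ is a polynomial in $1/\det A$ and the values of $K,K_z,K_\zeta,K_{z\zeta}$ at the four points $(z_i,\zeta_j)$.

In the same way, $\rho_1$ is $e^{-1/K}$ times a polynomial in $1/K,K_z,K_\zeta,K_{z\zeta}$.

Put $w_{ij}=(\rho_1/H)(z_i,\zeta_j)$. By (6), $\rho_2=w_{11}w_{22}\det[H(z_i,\zeta_j)]$. Since $\rho_2\not\equiv0$ changes sign under the exchange, $w_{11}w_{22}=w_{12}w_{21}$. Therefore

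$$e^{-a}\frac N{\det A}=\rho_1(z_1,\zeta_1)\rho_1(z_2,\zeta_2)-\rho_1(z_1,\zeta_2)\rho_1(z_2,\zeta_1).\tag{16}$$

Fix small $\zeta_1\ne\zeta_2$ and small $z_2$. Because $R_2(0)>0$, the two sides of (16) do not vanish identically in $z_1$.

### Step 3: $\partial_{z_1}\partial_{z_2}a=0$

Fix small $\zeta_1\neq\zeta_2$, and regard $a$ as a function of $(z_1,z_2)$. Let $\mathbb F$ be the field generated over $\mathbb C(z)$ by the germs of $K,K_z,K_\zeta,K_{z\zeta},\rho_1$ at $(z,\zeta_j)$, $j=1,2$. It has finite transcendence degree.

By (15) and (16), both $a(\cdot,z_2)$ and $e^{a(\cdot,z_2)}$ lie in $\mathbb F$ for every small $z_2$. By Ax's theorem, the germs $a(\cdot,z_2)-a(0,z_2)$ span a finite-dimensional space over $\mathbb Q$. Such a space is countable.

So for each small $z_1$, the holomorphic function $z_2\mapsto a(z_1,z_2)-a(0,z_2)$ takes only countably many values. It is therefore constant. Hence $\partial_{z_1}\partial_{z_2}a=0$. By continuity, this holds for $\zeta_1=\zeta_2$ as well.

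### Step 4: $K$ is algebraic in $z$

For small $\zeta_1,\zeta_2$, put

$$u=K(\cdot,\zeta_1),\qquad v=\frac{K(\cdot,\zeta_2)-K(\cdot,\zeta_1)}{\zeta_2-\zeta_1},$$

with $v=K_\zeta(\cdot,\zeta_1)$ if $\zeta_1=\zeta_2$. Near $0$, both $u'$ and $uv'-u'v$ are nonzero. So $u/v$ is a local coordinate wherever $v\ne0$. There (15) reads

$$a=\frac{(1/v)(z_1)-(1/v)(z_2)}{(u/v)(z_1)-(u/v)(z_2)}.$$

This is the divided difference of $1/v$ in the coordinate $u/v$. On the diagonal, the mixed derivative of a divided difference is one sixth of the third derivative. By Step 3, $1/v$ is therefore a polynomial of degree at most two in $u/v$.

Thus $u$ and $v$ both lie in $\mathbb C(u/v)$. Since $u$ is nonconstant, $v$ is algebraic over $\mathbb C(u)$.

Taking $(\zeta_1,\zeta_2)=(0,\zeta)$ shows that $K(\cdot,\zeta)$ is algebraic over $\mathbb C(z)$. Taking $\zeta_1=\zeta_2=\zeta$ then shows the same for $K_\zeta(\cdot,\zeta)$. Their $z$-derivatives are algebraic too.

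### Step 5: conclusion

Fix small $\zeta_1\ne\zeta_2$ and small $z_2$. As an identity in $z_1$, (16) has the form

$$B_0\,e^{-a}=B_1\,e^{-1/K_{11}}-B_2\,e^{-1/K_{12}}.$$

By Step 4, the three exponents and the $B_i$ are algebraic, and each $B_i$ is nonzero.

Suppose that $1/K_{11}-1/K_{12}$ were nonconstant in $z_1$. Then one of the three exponents would differ from each of the other two by a nonconstant function. This contradicts (E). Hence

$$\partial_z\partial_\zeta(1/K)=0 .$$

So $1/K$, restricted to the diagonal, is a positive nonconstant harmonic function. On a disk it equals $\varphi+\bar\varphi$, with $\varphi$ holomorphic, nonconstant and $\mathbb H$-valued. Polarizing, and undoing the division by $m$, gives (c) with $h=m$ and $c=1$.

This proves Proposition 8, and with it Theorems 2 and 3. ∎

## References

[A] L. D. Abreu, *Rigidity of the Peres–Virág class*, arXiv:2611.03118 (2026).

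[ACLS] G. Akemann, T. Checinski, D.-Z. Liu, E. Strahov, *Finite rank perturbations in products of coupled random matrices: from one correlated to two Wishart ensembles*, arXiv:1704.05224.

[AW] J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.

[Ax] J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971), 252–268.

[BP] A. Borodin, S. Péché, *Airy kernel with two sets of parameters in directed percolation and random matrix theory*, J. Stat. Phys. 132 (2008), 275–290.

[F] Y. V. Fyodorov, *Kac–Rice inspired approach to non-Hermitian random matrices*, arXiv:2506.21058.

[FK] Y. V. Fyodorov, B. A. Khoruzhenko, *Systematic analytical approach to correlation functions of resonances in quantum chaotic scattering*, Phys. Rev. Lett. 83 (1999), 65–68.

[K] M. Krishnapur, *From random matrices to random analytic functions*, Ann. Probab. 37 (2009), 314–346.

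[L] R. Loewy, *Principal minors and diagonal similarity of matrices*, Linear Algebra Appl. 78 (1986), 23–64.

[NK] S. M. Nishigaki, A. Kamenev, *Replica treatment of non-Hermitian disordered Hamiltonians*, J. Phys. A 35 (2002), 4571–4590.

[PV] Y. Peres, B. Virág, *Zeros of the i.i.d. Gaussian power series: a conformally invariant determinantal process*, Acta Math. 194 (2005), 1–35.
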